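# Definable retractions in valued fields: all characteristics and sharp Lipschitz bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nowak proved that closed definable sets over a Henselian field of equicharacteristic zero are definable retracts. We extend this to all t-minimal valued fields, in any characteristic. We then determine when the retraction can be Lipschitz. In a Hensel minimal field of finite rank, all nonempty closed definable sets are definable Lipschitz retracts if and only if the field has definable Skolem functions. We also prove the definable Kirszbraun theorem with no loss in the Lipschitz constant, for every Hensel minimal field of residue characteristic zero.

## 1. Introduction

Let $K$ be a non-trivially valued field, possibly with extra structure. We write the valuation multiplicatively, with value group $\Gamma=|K^\times|$, valuation ring $\mathcal O$ and maximal ideal $\mathfrak m$. Vectors and matrices carry the maximum norm. Put $B(x,\delta)=\{y:|y-x|\le\delta\}$. A *ball* is such a set with $\delta\in\Gamma$. Lipschitz constants lie in $\Gamma$.

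"Definable" allows parameters from $K$, and "0-definable" does not. A *retraction* onto $A\subseteq K^n$ is a map $K^n\to A$ that fixes $A$ pointwise. The letters $N,Q$ denote positive integers, so **$|N|=|Q|=1$ in residue characteristic zero**.

### Known results

*Continuous retractions.* Nowak [N1, Theorem 1.1] constructed continuous definable retractions onto closed definable sets, for Henselian fields of equicharacteristic zero in the Denef–Pas language. He later treated analytic structures [N2] and, in some versions of [N3], 1-h-minimal fields satisfying a condition on the sort RV. In [N4] he proved the definable Tietze theorem for all 1-h-minimal fields of equicharacteristic zero. As I recall, a revision of [N4] also gives continuous retractions in that generality, and I count this as known.

*Lipschitz retractions.* Cluckers and Martin [CM] treated semialgebraic and subanalytic sets over finite extensions of $\mathbb Q_p$. They obtained 1-Lipschitz definable retractions, and hence Lipschitz extension with the same constant. They asked about other fields, notably $\mathbb R((t))$ and $\mathbb C((t))$ [CM, Remark 3]. Nowak [N5] raised the problem of definable retractions with Lipschitz constant close to 1.

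*Lipschitz extension.* For 1-h-minimal fields of equicharacteristic zero, Nowak [N5, Theorem 1.2] extends definable Lipschitz maps with a loss in the constant. The loss is an arbitrary factor $\varepsilon>1$ if $\Gamma$ is dense. If $\Gamma$ has a least element $\varepsilon>1$, it is $\varepsilon^{2^{d-2}}$ for a domain of dimension $d\ge2$. Whether the constant can be preserved was asked in [N6, Problem 3].

### New results

Call $K$ *t-minimal* if, in every model of its theory, every infinite definable subset of the field has nonempty interior. Examples are all 1-h-minimal fields, all P-minimal fields, and algebraically closed valued fields of any characteristic with their C-minimal expansions [CHRV, J].

The 1-h-minimal fields have characteristic zero and arbitrary residue characteristic. They include the pure Henselian valued fields of characteristic zero and the fields of [N1]; see [CHR, §6.2 and Theorem 4.1.19].

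**Theorem A.** *Let $K$ be t-minimal, of any characteristic. Every nonempty definable $A\subseteq K^n$ admits a definable retraction that is continuous at each point outside $\overline A\setminus A$. In particular, if $A$ is closed, the retraction is continuous.*

We say that $K$ *has definable Skolem functions* if every definable family of nonempty subsets of $K^m$, indexed by a subset of $K^d$, has a definable choice function.

**Theorem B.** *Let $K$ be 1-h-minimal. Suppose that some $\varpi\ne0$ satisfies $\varpi^j\to0$, as happens whenever the valuation has finite rank. The following are equivalent.*

1. *For every $n$, every nonempty closed definable subset of $K^n$ admits a definable Lipschitz retraction.*
2. *$K$ has definable Skolem functions.*

*If these hold and the residue characteristic is zero, the Lipschitz constant can be taken to be $|\varpi|^{-1}$. In that case it can be any $L>1$ in rank one, and it can be $1$ if $\Gamma\cong\mathbb Z$. The implication (1)⇒(2) does not need $\varpi$.*

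**Theorem C.** *Let $K$ be 1-h-minimal, $A\subseteq K^n$, and $f:A\to K^m$ definable and $L$-Lipschitz. Then, for some $N$, $f$ has an $L/|N|$-Lipschitz extension to $K^n$, definable over the same parameters. In residue characteristic zero the constant is therefore preserved.*

These results answer the questions above. In the valued field language, both theorems of Cluckers and Martin hold over $\mathbb R((t))$. Over $\mathbb C((t))$ their extension theorem holds and their retraction theorem fails (§8).

In mixed characteristic a loss in Theorem C is unavoidable in general (§8). We do not reprove the constant 1 of [CM] for $p$-adic fields.

Theorems B and C rest on a regularization theorem. A *modulus* is a nondecreasing map $\omega$ from $\Gamma$ to an ordered group containing $\Gamma$, such that $\omega(t)/t$ is nonincreasing. We set $\omega(0)=0$. Examples are $Lt^\alpha$ with $0<\alpha\le1$ rational.

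**Theorem D.** *Let $K$ be 1-h-minimal, $\emptyset\ne A\subseteq K^n$ definable, $s:K^n\to K^m$ any definable map, and $k\ge1$. There are $N$ and a map $\rho:K^n\to K^n$, definable over the same parameters, such that:*

1. *$\rho$ fixes $A$ pointwise and is $|N|^{-1}$-Lipschitz;*
2. *$F=s\circ\rho$ is $C^k$ on $K^n\setminus\overline A$;*
3. *if $\omega$ is a modulus with $|s(x)-s(a)|\le\omega(|x-a|)$ for all $x\in K^n$ and $a\in A$, then*
$$|F(x)-F(y)|\le |N|^{-1}\omega(|x-y|)\qquad\text{for all }x,y\in K^n.$$

This strengthens Nowak's theorem in its original setting as well.

**Corollary E.** *Let $K$ be 1-h-minimal and let $A\subseteq K^n$ be nonempty, closed and definable.*

1. *For each $k$, $A$ admits a continuous definable retraction that is $C^k$ off $A$.*
2. *Suppose that the residue characteristic is zero, and let $\omega$ be a modulus with $\omega(t)\ge t$. There is a definable retraction $r$ onto $A$ with $|r(x)-r(y)|\le\omega(|x-y|)$ if and only if some definable map $s:K^n\to A$, continuous or not, satisfies*
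$$|s(x)-x|\le\omega(|x-a|)\qquad(x\in K^n,\ a\in A).\tag{1.1}$$

*Proof.* For (1), apply Theorem D to the retraction given by Theorem A.

For (2), a retraction with modulus $\omega$ satisfies (1.1) by the ultrametric inequality. Conversely, (1.1) gives $s(a)=a$ and $|s(x)-s(a)|\le\omega(|x-a|)$. Take $r=s\circ\rho$. ∎

Several devices below are borrowed. Nearest points in finite fibres appear in [N4], gluing by the nearest piece in [CM], and averages of finite sets in [CHR, N5]. Lemma 4.3 is in the spirit of Halupczok's t-stratifications [H].

## 2. Proof of Theorem A

A t-minimal valued field is visceral in the sense of [J]. By Johnson's cell decomposition [J, Theorem 1.14], $A$ is a finite union of definable cells $C_1,\dots,C_l$. That theorem is stated in a saturated model. It descends to $K$, because the existence of parameters for which given formulas define such a decomposition is first order.

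Each cell $C$ comes with a coordinate projection $\pi:K^n\to K^d$ such that $U=\pi(C)$ is open. Locally over $U$, the cell is the disjoint union of the images of finitely many continuous sections $g_1,\dots,g_q$ of $\pi$.

Fix $a_0\in A$. Define $s_C:K^n\to A$ by setting $s_C(x)=z$ if

- $\pi x\in U$,
- $z$ is the unique point of $C\cap\pi^{-1}(\pi x)$ nearest to $x$, and
- $B(\pi x,|z-x|)\subseteq U$.

If there is no such $z$, set $s_C(x)=a_0$. This map is definable.

*The map $s_C$ fixes each $a\in C$ and is continuous there.* Say $a=g_1(\pi a)$. As $x\to a$ we have $g_1(\pi x)-x\to0$, while $|g_j(\pi x)-x|$ is eventually a nonzero constant for $j\neq1$. So $s_C=g_1\circ\pi$ near $a$.

*The map $s_C$ is continuous at each $x\notin\overline A$.* Suppose first that $\pi x\in U$. For $y$ near $x$, the values $|g_j(\pi y)-y|$ are nonzero and constant, and the balls $B(\pi y,|g_j(\pi y)-y|)$ do not depend on $y$. So near $x$ the map $s_C$ is either constant or equal to one $g_j\circ\pi$.

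Suppose instead that $\pi x\notin U$. Take a ball $D\ni x$ disjoint from $A$. For $y\in D$ and $z\in C$ we have $|z-y|>|x-y|$. Thus $B(\pi y,|z-y|)$ contains $\pi x$ and is not contained in $U$. Hence $s_C=a_0$ on $D$.

Now put $r(x)=s_{C_i}(x)$, where $i$ is the least index minimizing $|s_{C_i}(x)-x|$. If $a\in C_j$, the inequality $|r(x)-x|\le|s_{C_j}(x)-x|$ shows that $r(a)=a$ and that $r$ is continuous at $a$. Outside $\overline A$, all the values $|s_{C_j}(x)-x|$ are nonzero and hence locally constant. So $i$ is locally constant there, and $r$ is continuous there. ∎

## 3. Facts about Hensel minimality

From now on $K$ is 1-h-minimal. Let $rv_N:K\to RV_N=K^\times/(1+N\mathfrak m)\cup\{0\}$ be the natural map.

For $E\subseteq K$, "$RV(E)$-definable" means definable with parameters from $E$ and from the sorts $RV_N$. Elements of $\Gamma$ may therefore be used as parameters. When $E=\emptyset$ we say "$RV$-definable". The closures $\operatorname{acl}$ and $\operatorname{dcl}$ are taken in the field sort.

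For a finite nonempty $C\subseteq K$ and $a\notin C$, put
$$D_{C,N}(a)=\{z:|z-a|<|N|\operatorname{dist}(a,C)\}.$$
This set is defined by the equations $rv_N(z-c)=rv_N(a-c)$ for $c\in C$.

We use the following published facts.

**(H1)** Naming elements of $K$ or of $RV_N$ preserves 1-h-minimality. The field is t-minimal, so the finite sets in a definable family have bounded size. [CHRV, Lemma 2.3.1]

**(H2)** Let $(W_\xi)$ be an $RV(E)$-definable family of subsets of $K$, indexed by a power of some $RV_{N'}$. There are a finite nonempty $E$-definable $C$ and an $N$ such that $a\in W_\xi\setminus C$ implies $D_{C,N}(a)\subseteq W_\xi$. [CHRV, Corollary 2.3.4]

**(H3)** An $E$-definable family of finite subsets of $K$, indexed by a power of $RV_N$, has finite union. So every finite $RV(E)$-definable subset of $K$ lies in $\operatorname{acl}(E)$. Conversely, each element of $\operatorname{acl}(E)$ is $RV(E)$-definable. [CHRV, Corollary 2.3.6 and Lemma 2.3.1(4)]

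**(H4)** Let $f:K\to K$ be $RV(E)$-definable. There are a finite nonempty $C\subseteq\operatorname{acl}(E)$ and an $N$ such that, on each $D_{C,N}(a)$, some $\mu\in\Gamma\cup\{0\}$ satisfies
$$|N|\,\mu\,|y-z|\le|f(y)-f(z)|\le|N|^{-1}\mu\,|y-z|.\tag{3.1}$$
We may enlarge $C$ and replace $N$ by a multiple. [CHRV, Theorem 2.2.8, property (T1)]

**(H5)** The operator $\operatorname{acl}$ satisfies exchange, so tuples have bases and a rank. An independent tuple in $K^d$ lies in no 0-definable set with empty interior. For each $k$, a definable map on $K^d$ is $C^k$ on a dense open set. [CHR, Theorem 5.1.5 and §5.3], [CHRV, §3.1]

By (H3), naming $RV$-parameters does not affect independence. Hence (H1) and (H5) give:

**(H6)** If $u\in K^d$ is independent, every $RV$-definable set containing $u$ is a neighbourhood of $u$, and every $RV$-definable map on $K^d$ is $C^k$ near $u$.

## 4. Every ball has a good chart

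The aim of this section is Proposition 4.4. Until that proposition, $K$ is sufficiently saturated. Fix $\delta\in\Gamma$ and put
$$M=\{t\in K:|Nt|\le\delta\text{ for some }N\}.$$
In residue characteristic zero, $M=B(0,\delta)$. Say that $a\in K$ is *far from* $E$ if $(a+M)\cap\operatorname{acl}(E)=\emptyset$.

**Lemma 4.1.** *Let $f:K\to K$ be $RV(E)$-definable.*

(a) *If $a$ is far from $E$, every $RV(E)$-definable set containing $a$ contains $a+M$.*

(b) *If $a$ is far from $E$, then (3.1) holds on $a+M$ for some $\mu$ and $N$.*

(c) *Suppose that $f$ is differentiable at $a$ and $|f'(a)|\le1$. If $f(a)$ is far from $E$, so is $a$.*

*Proof.* If $a$ is far from $E$, then $a+M\subseteq D_{C,N}(a)$ for every finite nonempty $C\subseteq\operatorname{acl}(E)$ and every $N$. So (a) and (b) follow from (H2) and (H4).

For (c), note that $a\notin\operatorname{acl}(E)$, since otherwise $f(a)\in\operatorname{acl}(E)$ by (H3). Suppose that $c\in(a+M)\cap\operatorname{acl}(E)$. Take $C\ni c$ and $N$ as in (H4). On $D_{C,N}(a)$ we have $|N|\mu\le|f'(a)|\le1$, so $f$ is $|N|^{-2}$-Lipschitz there. Put $U=D_{C,N^2}(a)$. Then
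$$|f(z)-f(a)|<|a-c|\qquad(z\in U).$$
By (H3), $U$ is $RV(E)$-definable, and hence so is $f(U)$. By (a), $f(U)$ contains $f(a)+M$, and in particular $f(a)+(a-c)$. This contradicts the displayed inequality. ∎

Call $u\in K^d$ *free* if each $u_i$ is far from $\{u_j:j\ne i\}$. Free tuples are independent. We allow $d=0$ throughout.

**Lemma 4.2.** *Let $u$ be free and $P=u+M^d$.*

(a) *Every $RV$-definable subset of $K^d$ contains $P$ or is disjoint from it. All points of $P$ are free.*

(b) *Every $RV$-definable $h:K^d\to K^m$ is $C^k$ on $P$. Moreover, there are $N$, $\lambda\in\Gamma\cup\{0\}$ and $u^*\in B(u,\delta)$ such that*
$$|h(v)-h(w)|\le\lambda|v-w|\qquad(v,w\in P),$$
$$|N|\lambda\le|Dh(u)|,\qquad |N|\lambda\delta\le|h(u^*)-h(u)|.$$

*Proof.* We may assume $d\ge1$.

(a) The set of free points is an intersection of $RV$-definable sets. Indeed, $v$ is free exactly when $|N||v_i-c|>\delta$ for all $i$, all $N$, all 0-definable families $C(\cdot)$ of finite sets, and all $c\in C((v_j)_{j\ne i})$.

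By Lemma 4.1(a), adding an element of $M$ to one coordinate of a free point does not change which $RV$-definable sets contain it. In particular the new point is free. Now change the coordinates one at a time.

(b) Smoothness follows from (a) and (H6). Apply Lemma 4.1(b) to each component of $h$ on each coordinate line through $u$, with a common integer $N_0$. Let $\mu$ be the largest of the resulting constants, and put $\lambda=\mu/|N_0|$.

For each $\gamma\in|M|$, consider the set of $v$ such that
$$|h(v+te_i)-h(v)|\le\lambda|t|\quad\text{for all $i$ and all $|t|\le\gamma$}.$$
It is $RV$-definable and contains $u$, so it contains $P$. Changing one coordinate at a time gives the Lipschitz bound on $P$.

Finally, let $\mu$ be attained in direction $e_i$. The lower bound in (3.1) gives the other two inequalities, with $N=N_0^2$ and $u^*=u+te_i$ for any $t$ with $|t|=\delta$. ∎

**Lemma 4.3.** *For every $x\in K^n$ there are a coordinate projection $\pi:K^n\to K^d$ and an $RV$-definable section $\sigma:K^d\to K^n$ of $\pi$ such that $u=\pi x$ is free, $|D\sigma(u)|\le1$, and $\sigma(u)\in x+M^n$.*

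*Proof.* Choose $a\in x+M^n$ of least possible rank $d$, and a basis $a_I$ among its coordinates. By (H3) there is an $RV$-definable $\tau:K^d\to K^n$ with $\tau(a_I)=a$ and $\tau_I=\mathrm{id}$. It is differentiable at $a_I$ by (H6). Choose a set $J$ of $d$ indices maximizing $|\det D\tau_J(a_I)|$. This maximum is at least 1.

The tuple $a_J$ is independent. Otherwise $a_J=g(a_{J'})$ for an independent proper subtuple $a_{J'}$ and an $RV$-definable $g$. By (H6), $g$ is differentiable at $a_{J'}$, and $\tau_J=g\circ\tau_{J'}$ near $a_I$. The chain rule then gives $\det D\tau_J(a_I)=0$, a contradiction.

So $a_J$ is also a basis of $a$. Let $\pi$ be the projection to the coordinates in $J$, and choose an $RV$-definable section $\sigma$ with $\sigma(a_J)=a$. By (H6), $\tau=\sigma\circ\tau_J$ near $a_I$, so
$$D\sigma(a_J)=D\tau(a_I)\,D\tau_J(a_I)^{-1}.$$
Cramer's rule and the choice of $J$ give $|D\sigma(a_J)|\le1$.

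We claim that $a_J$ is free. Suppose that, for some $i\in J$, $a_i$ is not far from $E=\{a_j:j\in J\setminus\{i\}\}$. Apply Lemma 4.1(c) to each component of $\sigma$, as a function of the variable with index $i$. It shows that no coordinate of $a$ is far from $E$. So $a+M^n=x+M^n$ contains a point of $\operatorname{acl}(E)^n$. That point has rank less than $d$, a contradiction.

Since $u\in a_J+M^d$, Lemma 4.2(a) shows that $u$ is free and $|D\sigma(u)|\le1$. By Lemma 4.2(b), $\sigma$ is $|N|^{-1}$-Lipschitz on $a_J+M^d$ for some $N$. Hence $\sigma(u)\in a+M^n=x+M^n$. ∎

We now remove the $RV$-parameters by averaging, and let $\delta$ vary.

A *chart* is a triple $c=(\pi,S,N)$, where $\pi$ is a coordinate projection and $S\subseteq K^n$ is a 0-definable set on which $\pi$ has finite fibres. Put
$$\Sigma_{c,\delta}(y)=\{z\in S:\pi z=\pi y,\ |N||z-y|\le\delta\}.$$
When this finite set is nonempty, let $p_{c,\delta}(y)$ be its arithmetic mean.

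Fix a 0-definable $s:K^n\to K^m$ and $k\geq 1$. Call a ball $B$ of radius $\delta$ *$(c,Q)$-good* if the following hold, where $p=p_{c,\delta}$.

- **(G1)** The size of $\Sigma_{c,\delta}(y)$ is nonzero and constant for $y\in B$.
- **(G2)** On $B$, the map $p$ is $|Q|^{-1}$-Lipschitz and $|p(y)-y|\le\delta/|Q|$.
- **(G3)** The map $s\circ p$ is $C^k$ on $B$, and there are $y_0,z_0\in B$ such that
$$|s(p(y))-s(p(z))|\le\frac{|s(p(y_0))-s(p(z_0))|}{|Q|\,\delta}\,|y-z|\qquad(y,z\in B).$$

This is a 0-definable condition on the ball. It persists when $Q$ is replaced by a multiple.

**Proposition 4.4.** *In any 1-h-minimal $K$, there are finitely many charts and an integer $Q$ such that every ball in $K^n$ is $(c,Q)$-good for one of these charts $c$.*

*Proof.* For given charts and $Q$ the conclusion is first order, so we may assume that $K$ is sufficiently saturated. By compactness, it then suffices to show that each ball $B=B(x,\delta)$ is $(c,Q)$-good for some $c$ and $Q$.

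Take $\pi,\sigma,u$ from Lemma 4.3, and put $P=u+M^d$. Varying the $RV$-parameters in the definition of $\sigma$ gives a 0-definable family $(\sigma_\eta)$ of sections of $\pi$ that contains $\sigma$. Put
$$S=\{\sigma_\eta(v):\sigma_\eta\text{ is differentiable at }v\text{ and }|D\sigma_\eta(v)|\le1\},$$
where both $\eta$ and $v$ vary. This set is 0-definable, and it has finite fibres by (H3).

By Lemma 4.2(a), for each $\eta$ the derivative condition holds everywhere on $P$ or nowhere on $P$. Likewise, two members of the family agree everywhere on $P$ or nowhere on $P$. So $S\cap\pi^{-1}(P)$ is the disjoint union of the images of finitely many $RV$-definable sections $\sigma_1,\dots,\sigma_q$ restricted to $P$. They satisfy $|D\sigma_j(u)|\le1$, and one of them is $\sigma$.

By Lemmas 4.2(b) and 4.3, we can choose $N$ such that every $\sigma_j$ is $|N|^{-1}$-Lipschitz on $P$ and $|N||\sigma(u)-x|\le\delta$. Put $c=(\pi,S,N)$. For $y\in B$,
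$$|N|\,\bigl|(\sigma_j(\pi y)-y)-(\sigma_j(u)-x)\bigr|\le\delta.$$
Hence $T=\{j:\sigma_j(\pi y)\in\Sigma_{c,\delta}(y)\}$ is nonempty and independent of $y\in B$. This proves (G1).

On $B$ we have $p_{c,\delta}=\bar\sigma\circ\pi$, where $\bar\sigma=\frac1{\#T}\sum_{j\in T}\sigma_j$. So (G2) holds whenever $N\cdot\#T$ divides $Q$.

Finally, $\pi(B)=B(u,\delta)$. Lemma 4.2(b), applied to $h=s\circ\bar\sigma$, gives (G3) for a sufficiently divisible $Q$. ∎

## 5. Proof of Theorem D

Name the parameters, so that $A$ and $s$ are 0-definable. Take the charts and $Q$ from Proposition 4.4, order the charts, and put $\kappa=|Q|^{-1}$.

**Construction.** For $x\in\overline A$ put $\rho(x)=x$.

For $x\notin\overline A$, let $\Delta_x=\{|x-a|:a\in A\}$. Since there are finitely many charts, there is a first chart $c$ for which
$$G_x=\{\delta\in\Delta_x:B(x,\delta)\text{ is $(c,Q)$-good}\}$$
is coinitial in $\Delta_x$. This means that every element of $\Delta_x$ is at least as large as some element of $G_x$.

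The sets $\Sigma_{c,\delta}(x)$, for $\delta\in G_x$, are finite, nonempty and increasing in $\delta$. Let $\rho(x)$ be the mean of the smallest one. The map $\rho$ is 0-definable.

**Local form.** For $x\notin\overline A$, put
$$V_x=\{y:|y-x|<|x-a|\text{ for all }a\in A\}.$$
This is an open neighbourhood of $x$.

If $y\in V_x$, then $\Delta_y=\Delta_x$, and $B(y,\delta)=B(x,\delta)$ for all $\delta\in\Delta_x$. So $y$ selects the same chart $c$, and $G_y=G_x$. By (G1), the smallest set occurs at the same values of $\delta$ for $y$ as for $x$. Those values are coinitial in $\Delta_x$. We obtain:

> **(∗)** For $x\notin\overline A$ and $a\in A$, there is a $(c,Q)$-good ball $B(x,\delta)\supseteq V_x$ that meets $A$, with $\delta\le|x-a|$ and $\rho=p_{c,\delta}$ on $V_x$.

By (G3), $F=s\circ\rho$ is $C^k$ off $\overline A$. By (G2),
$$|\rho(x)-a|\le\kappa|x-a|\qquad(x\in K^n,\ a\in A).\tag{5.1}$$

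**Estimates.** Let $x\ne y$. In the estimates for $F$, let $\omega$ be as in (3). Note that $\omega(\kappa t)\le\kappa\,\omega(t)$.

*Case 1: some $a\in A$ has $|x-a|\le|x-y|$.* Then also $|y-a|\le|x-y|$. By (5.1), both $\rho(x)$ and $\rho(y)$ lie within $\kappa|x-y|$ of $a$. Therefore
$$|\rho(x)-\rho(y)|\le\kappa|x-y|,\qquad|F(x)-F(y)|\le\kappa\,\omega(|x-y|).$$

*Case 2: there is no such $a$.* Then $x\notin\overline A$ and $y\in V_x$. Take $B=B(x,\delta)$ and $p=p_{c,\delta}$ from (∗). By (G2), $|\rho(x)-\rho(y)|\le\kappa|x-y|$.

Pick $b\in A\cap B$. For every $z\in B$ we have $|p(z)-b|\le\kappa\delta$, and so $|s(p(z))-s(b)|\le\kappa\,\omega(\delta)$. Now (G3) and $|x-y|\le\delta$ give
$$|F(x)-F(y)|\le\kappa^2\frac{\omega(\delta)}{\delta}|x-y|\le\kappa^2\omega(|x-y|).$$

The theorem follows with $N=Q^2$. ∎

## 6. Proof of Theorem C

We may assume that $A\neq\emptyset$ and that $f$ is 0-definable. By Theorem D, it suffices to find a 0-definable $s:K^n\to K^m$ and an $N'$ with
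$$|s(x)-f(a)|\le L|x-a|/|N'|\qquad(x\in K^n,\ a\in A),\tag{6.1}$$
since (6.1) forces $s=f$ on $A$. Working coordinatewise, assume $m=1$. As (6.1) is first order, we may also assume that $K$ is sufficiently saturated.

**Claim.** For every $x$ there are a finite $x$-definable set $C$, an $N$, and $c\in C$ such that $|c-f(a)|\le L|x-a|/|N|$ for all $a\in A$.

If $x\in A$, take $C=\{f(x)\}$. Otherwise put $\xi(a)=(rv_1(a_i-x_i))_{i\le n}$, and consider the $x$-definable family
$$W_\xi=\{f(a):a\in A,\ \xi(a)=\xi\}.$$
If $\xi(a')=\xi(a)$, then $|a'-a|<|x-a|$. Hence
$$W_{\xi(a)}\subseteq\{z:|z-f(a)|<L|x-a|\}.$$

Take $C$ and $N$ from (H2). If $f(a)\notin C$, then $D_{C,N}(f(a))\subseteq W_{\xi(a)}$. So in all cases
$$|N|\operatorname{dist}(f(a),C)\le L|x-a|.$$
Thus $C$ meets each of the balls $T_a=B(f(a),L|x-a|/|N|)$.

These balls form a chain. Indeed, if $|x-a|\le|x-a'|$, then $|f(a)-f(a')|\le L|x-a'|$, so $T_a\subseteq T_{a'}$. Since $C$ is finite, one of its points lies in all of them. This proves the claim.

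By compactness, taking finite unions and common multiples, the claim holds with a single $N$ and a 0-definable family $(C_x)$ of sets of size at most some $q$. For $c\in C_x$ put
$$\Lambda_x(c)=\{\lambda\in\Gamma:|c-f(a)|\le\lambda|x-a|\text{ for all }a\in A\}.$$
These sets are upward closed, so they are totally ordered by inclusion.

Let $s(x)$ be the mean of those $c\in C_x$ for which $\Lambda_x(c)$ is largest. The map $s$ is 0-definable. Each of the averaged points $c$ has $L/|N|\in\Lambda_x(c)$. So (6.1) holds with $N'=q!\,N$. ∎

## 7. Proof of Theorem B

**(2)⇒(1).** Let $A$ be nonempty, closed and definable, and put $L=|\varpi|^{-1}$. For each $x$, the set
$$\{b\in A:|x-b|\le L|x-a|\text{ for all }a\in A\}$$
is nonempty. This is clear if $x\in A$. If it failed for some $x\notin A$, we could choose $a_j\in A$ with $|x-a_{j+1}|<|\varpi||x-a_j|$. Then $a_j\to x$, although $A$ is closed. If $\Gamma\cong\mathbb Z$, distances to $A$ are attained, so we may take $L=1$ instead.

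Let $s$ be a definable choice function for this family. Then $s$ is a retraction onto $A$, and $|s(x)-s(a)|\le L|x-a|$ for $a\in A$. By Theorem D, $s\circ\rho$ is an $L/|N|$-Lipschitz retraction. This also gives the stated constants.

**(1)⇒(2).** Name all elements of $K$, and work in a sufficiently saturated $\mathbb K\succ K$. By compactness and induction on the number of variables, it suffices to prove the following for each finite tuple $u$:

> Every nonempty $u$-definable subset of $\mathbb K$ meets the field $E=\operatorname{dcl}(u)$.

It is enough to treat independent $u\in\mathbb K^d$. Indeed, suppose the statement holds for a basis $u'$ of $u$. Then minimal nonempty finite $u'$-definable sets are singletons, so $u\in\operatorname{dcl}(u')$.

By (1), each nonempty closed $K$-definable $A\subseteq\mathbb K^n$ has a $K$-definable retraction $r$ with a Lipschitz constant $L\ge1$ in $|K^\times|$. It maps $E^n$ into $E^n$ and satisfies
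$$|r(x)-x|\le L|x-a|\qquad(a\in A).\tag{7.1}$$

*Step 1. If $Y\subseteq\mathbb K^{d+1}$ is open, $K$-definable and contains $(u,0)$, then $(u,t)\in Y$ for some $t\in E^\times$.*

We may assume that the complement of $Y$ is nonempty. Let $r$ retract onto it as above. Let $w\in E^\times$ be a coordinate of $r(u,0)-(u,0)$ of largest value. By (7.1), every point outside $Y$ has distance at least $|w|/L$ from $(u,0)$. Take $t=w/\ell$, where $\ell\in K$ and $|\ell|>L$.

*Step 2. Infinite sets.* Let $X\subseteq\mathbb K^{d+1}$ be $K$-definable with infinite fibre $X_u$. After inverting the last coordinate if necessary, $X_u\cap\mathcal O$ is infinite. Choose $y_0$ in it outside $\operatorname{acl}(u)$. By (H6), $(u,y_0)$ is an interior point of $X$. Put
$$A=(\{0\}\times\mathbb K^{d+1})\ \cup\ \{(t,v,t^2y):t\ne0,\ y\in\mathcal O,\ B((v,y),|t|)\subseteq X\}.$$
Membership in $A$ is locally constant where $t\ne0$, so $A$ is closed. Take $r$ and $L$ for this set.

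Let $Y$ consist of the pairs $(v,t)$ such that, for some $y\in\mathcal O$ and some nonzero value $\gamma$,
$$|t|\le\gamma<1/L\quad\text{and}\quad B((v,y),\gamma)\subseteq X.$$
This set is open, $K$-definable and contains $(u,0)$. By Step 1, there is $t\in E^\times$ with $L|t|<1$ and $(t,u,t^2y)\in A$ for some $y\in\mathcal O$.

By (7.1), the point $(t',v',z')=r(t,u,0)$ lies within $L|t|^2<|t|$ of $(t,u,0)$. In particular $|t'|=|t|\neq0$. So $y'=z'/t'^2$ lies in $E$ and satisfies $B((v',y'),|t|)\subseteq X$. Since $|v'-u|<|t|$, we get $y'\in X_u$.

*Step 3. Finite sets.* Singletons lie in $E$. Let $C$ be a finite $u$-definable set with at least two points, and let $\gamma$ be the least distance between them. By Step 2, some $y\in E$ has $\operatorname{dist}(y,C)<\gamma$. The point of $C$ nearest to $y$ is unique, so it lies in $E$. ∎

## 8. Examples and sharpness

**8.1. Over $\mathbb R((t))$, in the valued field language, every nonempty closed definable set admits a definable 1-Lipschitz retraction.**

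By Theorem B, it suffices to check that $K=\mathbb R((t))$ has definable Skolem functions. We recall the standard argument. Let $K\subseteq E\subseteq\mathbb K$, where $\mathbb K\succ K$ and $E$ is definably closed.

An ordering is definable: $x\ge0$ if and only if $x$ or $tx$ is a square. So $E$ is relatively algebraically closed in $\mathbb K$. Hence $E$ is Henselian, and its residue field is real closed by Hensel's lemma.

If $e\in E^\times$ and $|e|$ is a $q$-th power in $|\mathbb K^\times|$, then one of $\pm e$ is a $q$-th power in $\mathbb K$, and hence in $E$. So $|E^\times|$ is a pure subgroup containing $|t|$, and is therefore an elementary substructure of the value group.

The Ax–Kochen–Ershov theorem gives $E\prec\mathbb K$. Skolem functions follow by compactness.

**8.2. Over $\mathbb C((t))$, in the valued field language, the cusp $\{(z^2,z^3):z\in K\}$ admits no definable Lipschitz retraction.**

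Suppose that $r$ is one, with constant $L$. Fix $c\ne0$ with $L|c|<1$. For a unit $w$, write $r(c^2w^2,0)=(c^2g^2,c^3g^3)$, where $g=g(w^2)$ is definable.

Comparison with the fixed point $(c^2w^2,c^3w^3)$ gives $|g^2-w^2|<1$. So the set $X=\{w\in\mathcal O^\times:|g(w^2)-w|<1\}$ satisfies $\mathcal O^\times=X\sqcup(-X)$.

By (H2), all but finitely many residue classes lie in $X$ or in $-X$. Those lying in $X$ form an infinite, co-infinite definable subset of the residue field $\mathbb C$. This is impossible, since the residue field carries only its field structure.

**8.3. In the Denef–Pas setting of [N1], every field has a nonempty closed definable set with no definable Lipschitz retraction.**

Otherwise Theorem B gives a definable $g:K^\times\to\mathcal O$ whose residue at $x$ is the angular component $\overline{ac}(x)$. Its graph has empty interior. By [N1, Proposition 3.3], there is a nonzero polynomial $P$ with $P(x,g(x))=0$ for all $x\neq0$.

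Divide $P$ by a power of $x$ and rescale, so that $P(0,y)\in\mathcal O[y]$ has a nonzero reduction $\bar P$. Then $\bar P(\overline{ac}(x))=0$ for all small $x\neq0$. But $\overline{ac}$ takes infinitely many values on every neighbourhood of $0$, a contradiction.

So in that language the Lipschitz question must be decided set by set, and Corollary E(2) gives the criterion.

**8.4. In mixed characteristic, Theorem C can fail with $N=1$.**

Over the valued field $\mathbb C_2$, let
$$A=\{(a^4,4a):|a|=1\},\qquad f(a^4,4a)=2\sqrt2\,a^2.$$
Let $a,b$ be units. If $|a+b|\le|2|^{1/2}$, then $|2\sqrt2(a^2-b^2)|\le|4(a-b)|$. Otherwise $|a^2+b^2|>|2|$, and so $|2\sqrt2(a^2-b^2)|\le|a^4-b^4|$. Thus $f$ is 1-Lipschitz.

Suppose that $F$ is a definable 1-Lipschitz extension, and put $g(u)=F(u,0)/(2\sqrt2)$. Then $|g(a^4)-a^2|<1$ for all units $a$, so $|g(u)^2-u|<1$ for all units $u$.

In an elementary extension, take a unit $u$ with transcendental residue $\bar u$. The definable closure of $\mathbb C_2(u)$ is its henselization, whose residue field is $\overline{\mathbb F}_2(\bar u)$. The residue of $g(u)$ would be a square root of $\bar u$ in this field, which is impossible.
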